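# Sink Polynomials in the Hecke Algebra and the Limits of Real-Rootedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson and Saud Maia Leite proved that the chromatic quasisymmetric function of a natural unit interval graph gives a real-rooted polynomial when its elementary coefficients are collected by length. They asked whether length in the fundamental basis has the same property for every $q\geq0$. We show that it does for all such graphs exactly when $q\in\{0,1\}$. For every other $q$, even log-concavity fails. We explain the elementary case by a totally nonnegative determinant, which extends their theorem to all products of interval symmetrizers in the Hecke algebra. We also show that acyclic sink polynomials of line graphs need not be log-concave and that their zeros avoid no sector. This holds for planar bipartite root graphs of maximum degree three and arbitrarily large girth. Finally, we disprove the conjectured unimodality of the elementary coefficients of shifted unicellular LLT polynomials.

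## 1. Introduction

Let $H$ be a natural unit interval graph, and let $X_H(X;q)$ be the chromatic quasisymmetric function of J. Shareshian and M. L. Wachs [SW]. We study its images under the two linear maps
$$\Phi_t(e_\lambda)=t^{\ell(\lambda)},\qquad \Psi_t(F_\alpha)=t^{\ell(\alpha)},$$
which count parts in the elementary and fundamental bases. The first image enumerates acyclic orientations by sinks and ascents. At $q=1$, the second is the $w$-polynomial of F. Brenti, which is real-rooted for chordal graphs [Br].

P. Alexandersson and L. Saud Maia Leite [AS] proved that $\Phi_t(X_H(X;q))$ is real-rooted for all $q\geq0$. They asked whether the same holds for $\Psi_t(X_H(X;q))$, and what explains such specializations.

We answer the first question for each value of $q$. The polynomial $\Psi_t(X_H(X;q))$ is real-rooted for every $H$ if and only if $q=0$ or $q=1$ (Theorem 5.2). For any other $q$, a long chain of large cliques violates log-concavity.

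The elementary specialization behaves differently because it is a determinant. We define a sink polynomial $S_a(t)$ for each element $a$ of the Hecke algebra. If $a$ is a product of symmetrizers of intervals $J_1,\dots,J_r$, in any order and with repetitions allowed, then
$$S_a(t)=\prod_{i=1}^r[\,|J_i|\,]_q!\;\det\bigl(I+(t-1)P_{J_1}\cdots P_{J_r}\bigr).$$
Here $P_J$ takes a weighted average of the coordinates in $J$. These matrices are totally nonnegative, so $S_a(t)$ is real-rooted (Theorem 3.2). Natural unit interval graphs are one special case. The intersection cohomology of a family of singular Lusztig varieties is another (Corollary 3.4).

Products of interval symmetrizers are central to J. R. Stembridge's conjectures on immanants [Ste]. Linear inequalities for hook shapes have recently been studied by M. Skandera [Sk2] and K. McNulty [McN]. Our proof uses the realization of hook representations as exterior powers of the Burau representation, as in the work of V. F. R. Jones [Jo].

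For line graphs, [AS] proves real-rootedness of the acyclic sink polynomial when the root is a forest, and gives a unicyclic root with nonreal zeros. That example has log-concave coefficients. We show that log-concavity also fails, and that the arguments of the zeros are dense (Theorem 4.1). The roots in our examples have arbitrarily large girth.

The elementary coefficients of $X_H(X;q)$ lie in $\mathbb N[q]$ by [OA], but B. Kafidov showed that they need not be log-concave in $q$ [Ka]. For the shifted LLT polynomial, Alexandersson and G. Panova conjectured that the elementary coefficients are unimodal [AP]; see also [ASu]. Proposition 5.3 gives a counterexample.

Section 2 collects the facts we use. Section 3 proves the determinant formula, and Section 4 treats line graphs. Section 5 concerns fundamental length and LLT polynomials, and ends with the problems that we do not settle.

## 2. Preliminaries

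We write $[n]=\{1,\dots,n\}$, $[m]_q=1+q+\dots+q^{m-1}$ and $[m]_q!=[1]_q\cdots[m]_q$. A polynomial $\sum a_it^i$ is *log-concave* if $a_i^2\geq a_{i-1}a_{i+1}$ for all $i$. Real-rooted polynomials are log-concave.

A nondecreasing map $h:[n]\to[n]$ with $h(i)\geq i$ defines the *natural unit interval graph* $H$ with edges $\{i,j\}$ for $i<j\leq h(i)$. For a coloring $\kappa$, let $\operatorname{asc}(\kappa)$ count the edges with $i<j$ and $\kappa(i)<\kappa(j)$. We set
$$X_H(X;q)=\sum_{\kappa\text{ proper}}q^{\operatorname{asc}(\kappa)}\prod_i x_{\kappa(i)}.$$
The same sum over all colorings is the *unicellular LLT polynomial* $\mathcal L_H(X;q)$. The function $X_H$ is symmetric, and by [SW],
$$X_H(X;q)=q^{|E(H)|}X_H(X;q^{-1}).\tag{2.1}$$

For a finite simple graph $G$, let $\operatorname{ao}(G)$ be the number of acyclic orientations. The *acyclic sink polynomial* $S^a_G(t)$ counts them by their number of sinks. We write $L(G)$ for the line graph and $d_G(v)$ for the degree of a vertex.

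**Proposition 2.1** ([AS, Sections 2 and 6]). *For every graph $G$,*
$$S^a_{L(G)}(1+s)=\sum_{M}\operatorname{ao}\bigl(L(G-M)\bigr)\,s^{|M|},\tag{2.2}$$
*where $M$ runs over the matchings of $G$ and $G-M$ is obtained by deleting the edges of $M$. For a homogeneous symmetric function $f$ of degree $n\geq1$,*
$$\Psi_t(f)=(1-t)^{n+1}\sum_{m\geq1}f(1^m)t^m,\qquad \Psi_t(\omega f)=t^{n+1}\Psi_{1/t}(f).\tag{2.3}$$

A real matrix is *totally nonnegative* if all its minors are nonnegative. By the Cauchy–Binet formula, this class is closed under products.

**Theorem 2.2** (Gantmacher–Krein [GK]). *The eigenvalues of a square totally nonnegative matrix are real and nonnegative.*

We also use the local edge orders of [AS]. At each vertex of $G$, order the incident edges uniformly at random and independently. A cycle of $G$ with consecutive edges $e_1,\dots,e_\ell$ is *coherent* if the comparisons of $e_i$ with $e_{i+1}$, with indices modulo $\ell$, all have the same direction. This has probability $2^{1-\ell}$, and the events for vertex-disjoint cycles are independent. Let $\pi(G)$ be the probability that no cycle is coherent. The next lemma follows the argument given for unicyclic graphs in [AS].

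**Lemma 2.3.** *We have $\operatorname{ao}(L(G))=\pi(G)\prod_v d_G(v)!$.*

*Proof.* Families of local orders correspond bijectively to orientations of $L(G)$ that are transitive on the clique of edges at each vertex. Every acyclic orientation is of this kind, and a coherent cycle produces a directed cycle.

Conversely, a shortest directed cycle in such an orientation has no chord and lies in none of these cliques. Its vertices are therefore the edges of a cycle of $G$, and that cycle is coherent. ∎

## 3. The sink polynomial in the Hecke algebra

### 3.1. A totally nonnegative determinant

Fix a real number $q>0$. The Hecke algebra $\mathcal H_n(q)$ is generated over $\mathbb R$ by $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. It is split semisimple, with standard basis $\{T_w\}$. Its irreducible characters $\chi_q^\lambda$ take polynomial values in $q$ on this basis, and specialize at $q=1$ to those of $\mathfrak S_n$.

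For $a\in\mathcal H_n(q)$, put
$$\operatorname{ch}(a)=\sum_{\lambda\vdash n}\chi_q^\lambda(a)s_\lambda,\qquad S_a(t)=\Phi_t\bigl(\omega\operatorname{ch}(a)\bigr).$$
We call $S_a(t)$ the *sink polynomial* of $a$. If $\operatorname{ch}(a)=\sum c_\lambda h_\lambda$, then $S_a(t)=\sum c_\lambda t^{\ell(\lambda)}$.

**Lemma 3.1.** *For every $a\in\mathcal H_n(q)$,*
$$S_a(1+s)=(1+s)\sum_{k=0}^{n-1}\chi_q^{(n-k,1^k)}(a)\,s^k.$$

*Proof.* Substitute $h_m=t$ for $m\geq1$ in the Jacobi–Trudi determinant of $s_\lambda$. If $\lambda_2\geq2$, the first two rows coincide. If $\lambda=(n-k,1^k)$ with $k\geq1$, subtracting the second row from the first leaves $(t-1,0,\dots,0)$. Induction on $k$ then gives the value $t(t-1)^k$. ∎

For an interval $J\subseteq[n]$, its *symmetrizer* is $C_J=\sum_{w\in\mathfrak S_J}T_w$. Let $P_J$ be the $n\times n$ matrix given by
$$(P_Jx)_i=\begin{cases}\dfrac{\sum_{j\in J}q^jx_j}{\sum_{j\in J}q^j},&i\in J,\\[8pt] x_i,&i\notin J.\end{cases}$$

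**Theorem 3.2.** *Let $J_1,\dots,J_r$ be any intervals in $[n]$. Put $a=C_{J_1}\cdots C_{J_r}$ and $B=P_{J_1}\cdots P_{J_r}$. Then*
$$S_a(t)=\prod_{i=1}^r[\,|J_i|\,]_q!\;\det\bigl(I+(t-1)B\bigr).\tag{3.1}$$
*The eigenvalues of $B$ lie in $[0,1]$. Consequently, $S_a(t)$ has nonnegative coefficients and only real nonpositive zeros.*

*Proof.* We compute the action of $C_J$ on all exterior powers of one module.

Give $V=\mathbb R^n$ the inner product $\sum_i q^ix_iy_i$. Then $P_J$ is the orthogonal projection onto the space $V_J$ of vectors that are constant on $J$. Write $P_i=P_{\{i,i+1\}}$ and $\tau_i=(1+q)P_i-I$. On the standard basis,
$$\tau_iv_i=v_{i+1},\qquad \tau_iv_{i+1}=qv_i+(q-1)v_{i+1},\qquad \tau_iv_j=qv_j\quad(j\neq i,i+1).$$
Thus $T_i\mapsto\tau_i$ is the usual $q$-analogue of the permutation representation.

For $0\leq k\leq n$, let $T_i$ act on $\bigwedge^kV$ by $q^{1-k}\bigwedge^k\tau_i$. The braid relations still hold. Since $\ker P_i$ is a line,
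$$q^{1-k}{\textstyle\bigwedge^k}\tau_i=(1+q){\textstyle\bigwedge^k}P_i-I.$$
Hence the quadratic relation also holds. Moreover, $T_i$ is self-adjoint on $\bigwedge^kV$, with $q$-eigenspace $\bigwedge^kV_{\{i,i+1\}}$.

The irreducible multiplicities of this module are integers that depend continuously on $q>0$, so we may compute them at $q=1$. Its character is therefore
$$\chi_q^{(n-k,1^k)}+\chi_q^{(n-k+1,1^{k-1})},$$
with the first term omitted for $k=n$ and the second for $k=0$. Lemma 3.1 becomes
$$S_a(1+s)=\sum_{k=0}^n s^k\operatorname{tr}\bigl(a\mid{\textstyle\bigwedge^k}V\bigr).\tag{3.2}$$

The adjoint of $T_w$ is $T_{w^{-1}}$, so $C_J$ is self-adjoint. We have $T_iC_J=qC_J$ whenever $i,i+1\in J$. On the common $q$-eigenspace of these generators, $C_J$ acts by $[\,|J|\,]_q!$. Hence $C_J/[\,|J|\,]_q!$ is the orthogonal projection onto
$$\bigcap_{i,\,i+1\in J}{\textstyle\bigwedge^k}V_{\{i,i+1\}}={\textstyle\bigwedge^k}V_J,$$
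and this projection is $\bigwedge^kP_J$. It follows that $a$ acts as $\prod_i[\,|J_i|\,]_q!\,\bigwedge^kB$. Substitution in (3.2) proves (3.1).

Each $P_J$ is block diagonal, with identity blocks and one positive block of rank one. It is therefore totally nonnegative, and it is also stochastic. The matrix $B$ inherits both properties. By Theorem 2.2, its eigenvalues $\theta_1,\dots,\theta_n$ lie in $[0,1]$, and the determinant in (3.1) equals $\prod_i(1-\theta_i+\theta_it)$. ∎

**Example 3.3.** Let $n=4$ and $a=(1+T_1)(1+T_2)(1+T_3)$. The matrix $B$ is stochastic, has at most two nonzero eigenvalues, and has trace $1+2q/(1+q)^2$. Hence
$$S_a(t)=(1+q)\,t\,(1+q^2+2qt).$$
This agrees with $\Phi_t$ applied to the chromatic function of the path,
$$X_{P_4}(X;q)=[4]_qe_4+q(1+q)(e_{31}+e_{22}).\tag{3.3}$$

### 3.2. Kazhdan–Lusztig elements

For $w\in\mathfrak S_n$, let $\widetilde C_w=\sum_{v\leq w}P_{v,w}(q)T_v$ be the Kazhdan–Lusztig basis element. The function $\operatorname{ch}(\widetilde C_w)$ is the graded Frobenius characteristic of the intersection cohomology of the regular semisimple Lusztig variety of $w$; see [AN].

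**Corollary 3.4.** *Suppose that $w$ avoids $3412$ and $4231$, or that $w$ is $321$-hexagon-avoiding. Write $\operatorname{ch}(\widetilde C_w)=\sum_\lambda c_\lambda(q)h_\lambda$. Then $\sum_\lambda c_\lambda(q)t^{\ell(\lambda)}$ is real-rooted for every $q>0$.*

*Proof.* In the first case, $\widetilde C_w$ is a product of interval symmetrizers divided by a product of $q$-factorials [Sk1]. In the second, it is the product of the elements $1+T_i$ along a reduced word for $w$ [BW]. Theorem 3.2 applies to both. ∎

Every $\omega X_H(X;q)$ equals $\operatorname{ch}(\widetilde C_w)$ for a $312$-avoiding permutation $w$ [CHSS], so the first case recovers the theorem of [AS]. The second case includes singular varieties.

## 4. Line graphs of large girth

In this section, we show that long cycles can destroy log-concavity, although each is very unlikely to be coherent.

**Theorem 4.1.** *Fix $g\geq1$, and let $G$ range over connected planar bipartite graphs of maximum degree three and girth greater than $2g$.*

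1. *For every $\varepsilon>0$, there is such a $G$ for which the three leading coefficients of $S^a_{L(G)}(t)=a_0t^\nu+a_1t^{\nu-1}+a_2t^{\nu-2}+\cdots$ satisfy $a_1^2<\varepsilon a_0a_2$.*
2. *The numbers $t/|t|$, where $t$ runs over the nonzero zeros of the polynomials $S^a_{L(G)}$, are dense in the unit circle.*

We use $r$ long paths joined by cycles. Shifting a matching along all the paths breaks every cycle, while shifting it along only some of them leaves many cycles intact.

### 4.1. The construction

Fix $r\geq2$ and put $W=4r+2g$. For $k\geq1$, start with $r$ disjoint paths, called *rows*. Row $i$ has vertices $(i,x)$ for $1\leq x\leq kW$. Its edge from $(i,x)$ to $(i,x+1)$ is *odd* or *even* according to the parity of $x$.

For each $p\in\{0,W,\dots,(k-1)W\}$, add the following paths, all with new inner vertices.

- Join $(1,p+4)$ to $(1,p+5)$ by a path of length $4g+1$.
- For $2\leq i\leq r$, join $(i-1,p+4i-1)$ to $(i,p+4i)$, and $(i-1,p+4i)$ to $(i,p+4i+1)$, by paths of length $2g$.

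Attach one leaf to each new inner vertex, and call the result $G_k$. The columns $p+1,\dots,p+W$, together with the paths and leaves attached to them, form a *block*.

The graph $G_k$ is connected and planar, with maximum degree three. Coloring $(i,x)$ by the parity of $i+x$ extends to a bipartition.

Each block contains vertex-disjoint cycles $Q_1,\dots,Q_r$ of length $4g+2$, which we call *local*. The row edges of $Q_i$ are one even edge of row $i$ and, if $i\geq2$, one odd edge of row $i-1$. The cycle space of a block has dimension $r$, so a block has no other cycles.

Every nonlocal cycle passes between consecutive blocks, and so runs through $2g+2$ consecutive vertices of some row. Thus the girth exceeds $2g$, and every nonlocal cycle contains both an odd and an even row edge.

### 4.2. Large matchings

The odd row edges and the leaf edges form the unique perfect matching of $G_k$. Let $n=2\nu$ be the number of vertices, which is proportional to $k$. Put $D=\prod_v(d_{G_k}(v)-1)!$. By (2.2) and Lemma 2.3,
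$$S^a_{L(G_k)}(1+s)=D\sum_{j=0}^{\nu}b_js^{\nu-j},\qquad b_j=\sum_{|M|=\nu-j}\pi(G_k-M)\prod_{v\text{ uncovered by }M}d_{G_k}(v).\tag{4.1}$$

**Lemma 4.2.** *Let $\gamma=1-2^{-4g-1}$. Then $b_j\leq(6n)^{2j}$ for all $j$. Moreover,*
$$b_0=\gamma^k,\qquad b_j\leq(7n)^{2j}\gamma^k\quad(0<j<r),\qquad b_r\geq1.$$

*Proof.* There are at most $n^{2j}$ choices for the uncovered set of a matching of size $\nu-j$. An inner vertex whose leaf is covered is matched to that leaf. There are at most $2j$ other inner vertices, and each covered one has two possible partners. What remains is a perfect matching of a subgraph of the rows, which is unique if it exists.

Thus there are at most $(2n)^{2j}$ such matchings. Since degrees are at most three,
$$b_j\leq(6n)^{2j}\max_{|M|=\nu-j}\pi(G_k-M).\tag{4.2}$$
This gives the first assertion.

Deleting the perfect matching breaks every cycle except the $k$ disjoint copies of $Q_1$. Hence $b_0=\gamma^k$. The even row edges and the leaf edges form a matching of size $\nu-r$ that meets every cycle. Hence $b_r\geq1$.

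Now let $|M|=\nu-j$ with $j<r$. A row vertex that is not matched along its row is either uncovered or matched to an inner vertex with an uncovered leaf. There are at most $2j$ such vertices, and each row contains an even number of them. Some row therefore contains none, and is matched by its odd edges.

At least $k-2j$ blocks have no uncovered vertex. In such a block, $M$ contains all leaf edges, so each row is matched entirely by odd edges or entirely by even edges. Let $i$ be the first row matched by odd edges in this block. It exists by the preceding paragraph. Then $Q_i$ contains no edge of $M$.

Consequently, $G_k-M$ contains at least $k-2j$ disjoint local cycles, and $\pi(G_k-M)\leq\gamma^{k-2j}$. Since $6/\gamma<7$, the remaining bound follows from (4.2). ∎

*Proof of Theorem 4.1.* For the first assertion, take $r=2$. Equation (4.1) gives
$$a_0/D=b_0,\qquad a_1/D=b_1-\nu b_0,\qquad a_2/D=b_2-(\nu-1)b_1+\tbinom{\nu}{2}b_0.$$
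By Lemma 4.2, we have $0\leq a_1/D\leq49n^2\gamma^k$ and $a_2/D\geq1-o(1)$ as $k\to\infty$. Hence $a_1^2/(a_0a_2)=O(n^4\gamma^k)$, which tends to zero.

For the second assertion, fix any $r\geq2$. Put $R=(b_r/b_0)^{1/r}\geq\gamma^{-k/r}$ and
$$F_k(z)=\sum_j\frac{b_j}{b_0R^j}z^j.$$
The coefficients of $z^0$ and $z^r$ equal one. Lemma 4.2 bounds the coefficient of $z^j$ by
$$(49n^2/R)^j\quad(0<j<r),\qquad (6n)^{2r}(36n^2/R)^{j-r}\quad(j>r).$$
Since $R$ grows exponentially in $k$ and $n$ grows linearly, $F_k(z)\to1+z^r$ uniformly on compact sets.

Let $\zeta^r=-1$. By Hurwitz's theorem, $F_k$ has zeros $z_k\to\zeta$. Then $t_k=1+R/z_k$ is a zero of $S^a_{L(G_k)}$, and $t_k/|t_k|\to\zeta^{-1}$. These limits are dense in the unit circle as $r$ varies. ∎

## 5. Fundamental length and LLT coefficients

### 5.1. The fundamental-length question

A negative answer for small $q$ already comes from four vertices.

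**Example 5.1.** We have $\Psi_t(h_4)=t$, $\Psi_t(h_{31})=t+3t^2$ and $\Psi_t(h_{22})=t+4t^2+t^3$. By (3.3),
$$\Psi_t\bigl(\omega X_{P_4}(X;q)\bigr)=(1+q)\,t\,\bigl((1+q)^2+7qt+qt^2\bigr).$$
This has nonreal zeros when $0<49q<4(1+q)^2$, for instance at $q=1/11$. By (2.3), so does $\Psi_t(X_{P_4}(X;q))$.

Larger graphs exclude every positive $q\neq1$.

**Theorem 5.2.** *For a real number $q\geq0$, the following are equivalent.*

1. *$\Psi_t(X_H(X;q))$ is real-rooted for every natural unit interval graph $H$.*
2. *$\Psi_t(X_H(X;q))$ is log-concave for every natural unit interval graph $H$.*
3. *$q\in\{0,1\}$.*

We compare exponential growth rates for three consecutive numbers of colors. This strategy is borrowed from P. Seymour's counterexample to the log-concavity of chromatic polynomial values [Se].

*Proof.* Brenti's theorem states that $\Psi_t(X_G(X;1))$ is real-rooted for chordal $G$ [Br], which gives (1) at $q=1$. At $q=0$, colors must decrease along each component, so $X_H(X;0)$ is some $e_\lambda$. This is a positive multiple of the chromatic symmetric function of a disjoint union of cliques, and Brenti's theorem applies again. Thus (3) implies (1), which implies (2).

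By (2.1), it remains to disprove (2) for each fixed $0<q<1$.

For $r\geq3$ and $k\geq1$, put $n=k(r-1)+1$. Let $H$ be the natural unit interval graph on $[n]$ with maximal cliques
$$\{p(r-1)+1,\dots,(p+1)(r-1)+1\},\qquad 0\leq p<k.$$
Write $f(m)=(\omega X_H)(1^m;q)$.

*A transfer matrix.* We use Stanley's reciprocity theorem [St]. For each acyclic orientation, it says that replacing $m$ by $-m$ and multiplying by $(-1)^n$ turns the number of strictly increasing $m$-colorings into the number of weakly increasing ones. The same substitution turns $X_H(1^m;q)$ into $f(m)$.

Hence $f(m)$ counts pairs of an acyclic orientation and a coloring $\kappa:[n]\to[m]$ that weakly increases along directed edges. Each edge directed toward its larger label contributes a factor $q$.

An orientation of $H$ is acyclic exactly when it is acyclic on every maximal clique. Suppose that a clique has $a_c$ vertices of color $c$. Its compatible orientations then have total weight $q^{\operatorname{asc}(\kappa)}\prod_c[a_c]_q!$, where ascents are counted within the clique.

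Let $M^{(m)}_{ij}$ be the sum of these weights over colorings of one clique with first color $i$ and last color $j$, divided by $[r]_q!$. Then
$$f(m)=([r]_q!)^k\;\mathbf 1^{T}\bigl(M^{(m)}\bigr)^k\mathbf 1.\tag{5.1}$$

Let $b=(b_1,\dots,b_m)$ record the color multiplicities on the $r-2$ middle vertices. Their arrangements, counted by ascents, give a $q$-multinomial coefficient. Including the ascents that involve an end vertex, we obtain
$$M^{(m)}_{ij}=q^{\mathbf 1_{i<j}}\sum_{b_1+\dots+b_m=r-2}q^{\sum_{c>i}b_c+\sum_{c<j}b_c}\;\frac{[b_i+1]_q\,[b_j+1+\delta_{ij}]_q}{[r-1]_q\,[r]_q}.\tag{5.2}$$
The fraction in (5.2) is at most one. Let $\rho_m$ be the spectral radius of the positive matrix $M^{(m)}$. Then $\rho_1=1$.

*The spectral radii.* We show that $\rho_3>\rho_2^2$ for large $r$. For $m\geq2$, all diagonal entries of $M^{(m)}$ have the same value,
$$d_m=\sum_{l=0}^{r-2}\binom{l+m-2}{m-2}q^l\,\frac{(1-q^{r-1-l})(1-q^{r-l})}{(1-q^{r-1})(1-q^r)}.$$
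The last fraction lies between $1-2q^{r-1-l}$ and $1$. Therefore, as $r\to\infty$,
$$1\leq d_2\leq\frac1{1-q},\qquad d_3\geq\frac1{(1-q)^2}-O(r^2q^r).$$

For two colors, (5.2) gives $M^{(2)}_{21}\leq r$ and $M^{(2)}_{12}\leq rq^{r-1}$. Hence
$$\rho_2=d_2+\sqrt{M^{(2)}_{12}M^{(2)}_{21}}\leq\frac1{1-q}+rq^{(r-1)/2}.$$

For three colors, the terms $b=(0,0,r-2)$ and $b=(r-2,0,0)$ give
$$M^{(3)}_{32}\geq1-q,\qquad M^{(3)}_{21}\geq1-q,\qquad M^{(3)}_{13}\geq(1-q)q^{r-1}.$$
Thus $M^{(3)}$ dominates, entry by entry, the sum of $d_3I$ and a weighted $3$-cycle. By monotonicity of the spectral radius,
$$\rho_3\geq d_3+(1-q)q^{(r-1)/3}.$$
Combining the two estimates,
$$\rho_3-\rho_2^2\geq(1-q)q^{(r-1)/3}-O(r^2q^{r/2}),$$
which is positive for large $r$. Fix such an $r$.

*The first three coefficients.* Write $\Psi_t(\omega X_H)=\sum_i w_it^i$. By (2.3),
$$w_1=f(1),\qquad w_2=f(2)-(n+1)f(1),$$
$$w_3=f(3)-(n+1)f(2)+\tbinom{n+1}{2}f(1).$$
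By (5.1) and the Perron–Frobenius theorem, $f(m)/f(1)$ is asymptotic to a positive constant times $\rho_m^k$ as $k\to\infty$. Since $\rho_3>\rho_2^2\geq\rho_2\geq1$, the coefficient $w_3$ is positive for large $k$, and
$$\frac{w_2^2}{w_1w_3}=O\!\left(k^2(\rho_2^2/\rho_3)^k\right)\longrightarrow0.$$
So $\Psi_t(\omega X_H)$ is not log-concave for large $k$. By (2.3), neither is $\Psi_t(X_H)$. ∎

### 5.2. Shifted LLT polynomials

Write $\mathcal L_H(X;1+u)=\sum_\lambda d_\lambda(u)e_\lambda$. Collecting these coefficients by length gives a product of linear factors [AS]. The individual coefficients were conjectured to be unimodal in $u$.

We use the formula of Alexandersson and R. Sulzgruber [ASu]. For $F\subseteq E(H)$, group the vertices according to the largest vertex they can reach by an increasing path in $F$. Let $\lambda(F)$ list the sizes of the groups. Then
$$d_\lambda(u)=\sum_{F:\ \lambda(F)=\lambda}u^{|F|}.$$

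**Proposition 5.3.** *Let $N\geq4$. Let $H$ consist of the path $1,2,\dots,N+1$ and a clique on $\{N+1,\dots,N+5\}$. Then*
$$d_{(5,1^N)}(u)=(N+61)u^4+180u^5+234u^6+\cdots.$$
*This polynomial is not unimodal when $N\geq120$.*

*Proof.* Put $q=1+u$, and fix a set $B$ of five vertices. The groups of $F$ are $B$ and singletons exactly when the following conditions hold.

- The smaller endpoint of every edge of $F$ lies in $B$.
- No edge of $F$ has an endpoint larger than $\max B$.
- Every vertex of $B\setminus\{\max B\}$ is joined in $F$ to a larger vertex of $B$.

If $\max B\leq N+1$, then $B$ must be an interval. There are $N-3$ such intervals, and each contributes $u^4$.

Otherwise, $B$ has $j$ vertices above $N+1$, where $1\leq j\leq4$. Its other vertices form an interval ending at $N+1$. The edges inside $B$ contribute
$$u^{4-j}\prod_{i=1}^j(q^i-1)=u^4[j]_q!.$$

Edges from $B$ to a larger vertex outside $B$ and below $\max B$ are unrestricted. There are at most $4-j$ such vertices, and each has between $1$ and $j$ smaller neighbors in $B$. These numbers determine $B$, and they range over the partitions in a $(4-j)\times j$ rectangle. Summing over $B$ therefore gives the factor $\binom4j_q$.

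Altogether,
$$d_{(5,1^N)}(u)=u^4\bigl(N-3+[4]_q+[4]_q[3]_q+2\,[4]_q!\bigr).$$
The result follows from the expansions
$$[4]_q=4+6u+4u^2+\cdots,\qquad [4]_q[3]_q=12+30u+34u^2+\cdots,$$
$$[4]_q!=24+72u+98u^2+\cdots.\qquad\blacksquare$$

### 5.3. Further questions

We do not settle the two general classification problems of [AS], for root graphs and for linear specializations. Our results also leave the following questions.

**Question 5.4.** Is $S_{\widetilde C_w}(t)$ real-rooted for every $w\in\mathfrak S_n$ and every $q>0$? Our proof requires a factorization into interval symmetrizers.

**Question 5.5.** Is the acyclic sink polynomial of every claw-free graph unimodal? The failure of log-concavity in Theorem 4.1 occurs among the leading coefficients and does not decide this.

## References

- [AN] A. Abreu and A. Nigro, *A geometric approach to characters of Hecke algebras*, J. Reine Angew. Math. 821 (2025).
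- [AP] P. Alexandersson and G. Panova, *LLT polynomials, chromatic quasisymmetric functions and graphs with cycles*, Discrete Math. 341 (2018).
- [AS] P. Alexandersson and L. Saud Maia Leite, *Sink polynomials of line graphs and weighted matching polynomials*, arXiv:2610.41502.
- [ASu] P. Alexandersson and R. Sulzgruber, *A combinatorial expansion of vertical-strip LLT polynomials in the basis of elementary symmetric functions*, Adv. Math. 400 (2022).
- [Br] F. Brenti, *Expansions of chromatic polynomials and log-concavity*, Trans. Amer. Math. Soc. 332 (1992).
- [BW] S. Billey and G. Warrington, *Kazhdan–Lusztig polynomials for 321-hexagon-avoiding permutations*, J. Algebraic Combin. 13 (2001).
- [CHSS] S. Clearman, M. Hyatt, B. Shelton and M. Skandera, *Evaluations of Hecke algebra traces at Kazhdan–Lusztig basis elements*, Electron. J. Combin. 23 (2016).
- [GK] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, AMS Chelsea, 2002.
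- [Jo] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987).
- [Ka] B. Kafidov, *Log-concavity of elementary coefficients for low-rank abelian Hessenberg graphs, with a counterexample in general*, arXiv:2607.20595.
- [McN] K. McNulty, *Hook monomial immanants are Kazhdan–Lusztig positive*, arXiv:2610.39021.
- [OA] OpenAI, *Elementary positivity of chromatic quasisymmetric functions*, preprint, 2026, github.com/openai/math.
- [Se] P. Seymour, *Two chromatic polynomial conjectures*, J. Combin. Theory Ser. B 70 (1997).
- [Sk1] M. Skandera, *On the dual canonical and Kazhdan–Lusztig bases and 3412-, 4231-avoiding permutations*, J. Pure Appl. Algebra 212 (2008).
- [Sk2] M. Skandera, *Hook immanantal inequalities for totally nonnegative matrices*, arXiv:2510.00327.
- [St] R. P. Stanley, *Acyclic orientations of graphs*, Discrete Math. 5 (1973).
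- [Ste] J. R. Stembridge, *Some conjectures for immanants*, Canad. J. Math. 44 (1992).
- [SW] J. Shareshian and M. L. Wachs, *Chromatic quasisymmetric functions*, Adv. Math. 295 (2016).
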